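# Lifetime of Dislocation Glasses: Ageing and the Dynamical Exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exact results are derived for the glassy dynamics of 2d edge dislocations, so far known from simulations. (i) Without climb, a single-slip system started at random in a periodic box of side $L$ exceeds its equilibrium energy by at least $\frac14\ln(L^2/t)$ per dislocation, up to a double logarithm. In the thermodynamic limit it never equilibrates. (ii) With climb, every neutral configuration in a grain of radius $R$ decays at a rate of at least const$/R^2$, for any number of dislocations and at any temperature below melting. This order is attained, so the dynamical exponent defined by the relaxation time is $z=2$, whereas simulated growth exponents range from about 2.2 to 6. We also obtain the lifetime of a hexagonal cell in closed form and an exact ageing law for the survival probability.

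---

The way a crystal gets rid of its dislocations decides how a deformed metal recovers on annealing [1] and how a 2d solid orders after a quench from the melt [2]. The process is slow. Depending on whether dislocations can leave their glide planes, it ends in a frozen random arrangement or passes through a pattern of walls enclosing ever larger cells [3,4].

Bakó, Groma, Györgyi and Zimányi [4] found numerically that both situations show ageing. With climb they inferred a cell size $\ell\propto t^{1/z}$ with $z\approx6$, from the decay $N\propto t^{-1/3}$ of the dislocation number and the assumption of a single length scale. Larger simulations by Ispánovity et al. [5] contradicted that assumption. They gave $z=2.9\pm0.2$ at zero temperature and $2.2\pm0.2$ with noise, depending also on the core radius. Without climb, later work found power-law relaxation into local minima, cut off at a time proportional to the system size [6,7]. Continuum descriptions of walls predict parabolic laws [8,9], but we know of no derivation of $z$ from the many-dislocation equations.

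For ordinary coarsening, a rigorous meaning of $z=2$ is Lifshitz's law: a region of size $R$ whose boundary favors the ordered state orders in a time of about $R^2$ [10]. A useful tool comes from scalar vortices with isotropic mobility, whose second moment obeys a closed equation [11] and, with noise, is a squared Bessel process [12,13]. Van Meurs and Tardy [13] proved that a neutral system of such vortices dies out in finite time. The survival probability of a single pair was found by Bray [14].

In this Letter we treat analytically the equations of motion of Ref. [4], with exact stress fields in place of a grid. With climb, we adapt the second-moment method to edge dislocations, which have angular forces, unequal mobilities and reactions between slip systems. Without climb, we compare dissipation with transport distance, an idea due to Kohn and Otto [15].

Our results are the following. (1) Without climb, the energy of a single-slip system stays away from equilibrium until times of order $L^2$, up to logarithms. (2) With climb, Lifshitz's law holds in an impenetrable grain, so there are no metastable states and the relaxation time has exponent $z=2$. (3) A hexagonal cell with arbitrarily many dislocations has an explicit lifetime proportional to its area. (4) In an unbounded crystal the survival probability ages as a function of $t/t_{\rm w}$, with an exponent independent of the initial configuration.

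We begin with the model. The Burgers vectors $\mathbf b_i$ are unit vectors at multiples of $60^\circ$, with $\sum_i\mathbf b_i=0$. Single slip is the case $\mathbf b_i=\pm\mathbf e_x$. With $\mathbf r_{ij}=\mathbf r_i-\mathbf r_j$, the energy in the plane is

$$H=\sum_{i<j}\left[-\mathbf b_i\cdot\mathbf b_j\ln|\mathbf r_{ij}|+\frac{(\mathbf b_i\cdot\mathbf r_{ij})(\mathbf b_j\cdot\mathbf r_{ij})}{|\mathbf r_{ij}|^2}\right].\tag{1}$$

The Peach–Koehler force $\mathbf F_i=-\nabla_iH$ drives the motion

$$d\mathbf r_i=M_i\mathbf F_i\,dt+\sqrt{2TM_i}\,d\mathbf W_i,\qquad M_i=\mathbf b_i\mathbf b_i^{\sf T}+\gamma\,\mathbf n_i\mathbf n_i^{\sf T}.\tag{2}$$

Here $\mathbf n_i$ is a unit vector normal to $\mathbf b_i$, the $\mathbf W_i$ are independent Wiener processes, and $\gamma\le1$ is the ratio of climb to glide mobility. The units are those of Ref. [4], except that lengths are not rescaled, so time has the dimension of area. The dislocation unbinding temperature [2], computed with bare moduli, is $T=1/4$. Ref. [4] reports data for $T=0$ and $0.025$, and for $\gamma=0$ and $0.1$.

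Take first single slip with $\gamma=0$ and no annihilation. The $N$ dislocations start at independent uniform positions in a periodic $L\times L$ box. Let $e(t)=\langle H(t)\rangle/N$, averaged over initial data and noise. Let $e_{\rm eq}$ be the corresponding average in the Gibbs state on the given glide lines, or in the ground state if $T=0$. We prove that *for $0\le T<1/2$ and large $N$,*

$$e(t)-e_{\rm eq}\ \ge\ \frac14\ln\frac{L^2}{t}-C\ln\ln N,\qquad \frac{L^2}{N}\le t\le L^2 .\tag{3}$$

Throughout this proof $C$ denotes constants depending at most on $T$.

By scaling we set $L=1$. The pair energy is $s_is_jV(\mathbf r_{ij})$, with signs $s_i=\pm1$, where $V$ has zero mean and Fourier coefficients $4\pi k_y^2/k^4$.

The first step is an Onsager-type bound [16]. Let $g$ be smooth, radial and supported in the disc of radius $1/2$. Put $w=-\partial_y^2(g*g)$, normalized to $w(0)=1$. Its Fourier transform is $k_y^2\hat g(k)^2\ge0$, and the normalization means $\int_0^\infty k^3\hat g^2dk=4\pi$. Comparing Fourier coefficients gives

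$$V=\int_0^\infty w_\xi\,\frac{d\xi}{\xi},\tag{4}$$

where $w_\xi$ is the periodization of $w(\mathbf r/\xi)$. The part with $\xi>1/2$ is bounded and positive definite, so it contributes at least $-CN$ to $H$. Equation (4) also shows that $V=-\ln|\mathbf r|+O(1)$.

Let $d_i$ be the distance from dislocation $i$ to its nearest neighbor. For $\xi<1/2$, dislocations with $d_i\ge\xi$ do not interact through $w_\xi$. By positive definiteness the others contribute at least $-1/2$ each. Integrating over $\xi$,

$$H\ge\frac12\sum_i\ln d_i-CN.\tag{5}$$

Now $d_i$ is at least the distance from the glide line of $i$ to the nearest other line. That distance is below $\eta$ with probability at most $2N\eta$. Hence

$$\Big\langle\min_{x_1,\dots,x_N}H\Big\rangle\ge-\tfrac12N\ln N-CN.\tag{6}$$

The second step bounds the displacements. Divide the $x$ axis into $N$ equal intervals. Condition on all $y_i$ and on the interval in which each $x_i$ starts. The $y_i$ are almost surely distinct, so $H$ is smooth in $x=(x_1,\dots,x_N)$. The conditional density $f(x,t)$ obeys

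$$\partial_tf+\nabla\cdot(fv)=0,\qquad v=-\nabla H-T\nabla\ln f,$$

and $\mathcal F=\int(H+T\ln f)f$ satisfies $\dot{\mathcal F}=-\int|v|^2f$.

Let $Y^2$ be the mean square distance of $x$ from the vector of interval midpoints. The Cauchy–Schwarz inequality gives $\dot Y\le(-\dot{\mathcal F})^{1/2}$, and then

$$Y(t)\le N^{-1/2}+\sqrt{t\,[\mathcal F(0)-\mathcal F(t)]}.$$

Since $V$ has zero mean, $\langle\mathcal F(0)\rangle=TN\ln N$. Since $\int f\ln f\ge0$, Eq. (6) bounds $\langle\mathcal F(t)\rangle$ from below. For $t\ge1/N$ the periodic distances $u_i=|x_i(t)-x_i(0)|$ therefore satisfy

$$\frac1N\sum_i\langle u_i^2\rangle\le\Delta^2,\qquad \Delta^2=Ct\ln N\ge 1/N.\tag{7}$$

The third step uses the fact that a narrow dipole needs a partner on a nearby glide line, which typically starts far away. Fix $\eta\le1/4$ and $X\ge\eta$. Suppose $d_i(t)<\eta$, with nearest neighbor $j$. Then either one of $u_i,u_j$ exceeds $X$, or initially $|y_{ij}|<\eta$ and $|x_{ij}|<3X$.

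A point is the nearest neighbor of at most six others, so the first alternative concerns an expected fraction at most $7\Delta^2/X^2$ of the dislocations. The second has probability at most $12N\eta X$. For $0<\lambda\le1$ choose $\eta=\lambda/(N\Delta)$ and $X=\Delta\lambda^{-1/3}$. This gives

$$\frac1N\sum_iP\Big(d_i(t)<\frac{\lambda}{N\Delta}\Big)\le19\,\lambda^{2/3}.\tag{8}$$

The average of $\ln(1/d_i)$ is thus at most $\ln(N\Delta)+C$, and Eq. (5) yields

$$e(t)\ge-\tfrac12\ln N-\tfrac14\ln(t\ln N)-C.\tag{9}$$

It remains to show that $e_{\rm eq}\le-\frac12\ln N+C\ln\ln N$. Cut the box into $J=\lfloor N/\ln^2N\rfloor$ equal horizontal strips, and pair opposite dislocations within each strip as far as possible. On average at most $\sqrt{NJ}\le N/\ln N$ stay unpaired.

As a trial state, place the pairs and the unpaired dislocations independently and uniformly along $x$, with the offset within each pair uniform in $[-1/2J,1/2J]$. Dislocations that are not partners interact on average through $\bar V(y)=\int V\,dx$, which is bounded and has zero mean. The sum $\sum_{i<j}s_is_j\bar V(y_{ij})$ therefore averages to zero. Each pair changes this sum by at most $C-\ln J$ and adds $\ln J$ to $\int f\ln f$.

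Write $N\sigma$ for the average of $\int f\ln f$ in the Gibbs state. That state minimizes $\mathcal F$, so

$$e_{\rm eq}+T\sigma\le-\tfrac12(1-T)\ln N+C\ln\ln N.\tag{10}$$

This settles $T=0$. For $T>0$ we bound $\sigma$ from below by counting nearest-neighbor graphs, as Gunson and Panta did for the Coulomb gas [17]. For $0<\alpha<1$ put

$$U=\alpha\sum_i\max\{0,-\ln(\sqrt N d_i)\}.$$

Link each dislocation with $d_i<N^{-1/2}$ to its nearest neighbor. The resulting graph consists of trees attached to mutual pairs. Integrate $e^U$ over uniform positions, starting from the leaves. Each link, with a mutual one counted once, gives at most $2\pi/[(1-\alpha)N]$.

A graph is specified by labeling each dislocation as unlinked, first in a pair, second in a pair, or in a tree, and then choosing one of at most $N$ targets per link. Consequently

$$\int e^U\,d\mathbf r_1\cdots d\mathbf r_N\le\Big(\frac{8\pi}{1-\alpha}\Big)^N .\tag{11}$$

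Jensen's inequality now gives $\langle U\rangle_{\rm eq}\le N\sigma+N\ln[8\pi/(1-\alpha)]$.

Let $\varepsilon=-e_{\rm eq}-\frac14\ln N$. Equation (5) gives $\langle U\rangle_{\rm eq}\ge\alpha N(2\varepsilon-C)$, and Eq. (6) gives $\varepsilon\le\frac14\ln N+C$. With $\alpha=1-1/\ln N$ we get $\sigma\ge2\varepsilon-C\ln\ln N$. Inserting this in Eq. (10),

$$(1-2T)\,\varepsilon\ge\tfrac14(1-2T)\ln N-C\ln\ln N.$$

This is the required bound on $e_{\rm eq}$, and with Eq. (9) it proves Eq. (3).

At $T>0$ the finite system is ergodic, so $e(t)\to e_{\rm eq}$. At fixed density, after any waiting time $t_{\rm w}\le L^{2-\epsilon}$ with $\epsilon>0$, it therefore has still to release an energy per dislocation that diverges as $\ln L$. The mechanism is visible in Eq. (8): typical dipole widths cannot shrink faster than $t^{-1/2}$, up to a logarithm.

We now switch on climb, $\gamma>0$, and allow all three slip systems. A pair with $\mathbf b_i\cdot\mathbf b_j<0$, called attractive, reacts as soon as its distance is at most a core size $a$. Opposite dislocations annihilate. Those at $120^\circ$, which could otherwise collide, merge into one dislocation $\mathbf b_i+\mathbf b_j$ at an unoccupied point between them. Optionally, a neutral group inside a disc of radius $a$ may be deleted as a whole, as is done for triples in Ref. [5].

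The crystal is either unbounded, or the dislocations are confined to a grain $|\mathbf r|\le R$ by a normal contact force. In the variables $M_i^{-1/2}\mathbf r_i$ the latter is ordinary reflection in a convex domain [18].

Repulsive pairs never collide. At $T=0$ a collision would make $H$ infinite, while $H$ does not increase between reactions. At $T>0$ the motion between reactions is reversible with the locally bounded weight $e^{-H/T}$. The coincidence set has codimension two, so it has zero capacity and is not visited [19]. There are at most $N_0=N(0)$ reactions, so the dynamics exists for all times.

The angular term of Eq. (1) is invariant under dilations. Neutrality then gives

$$\sum_i\mathbf r_i\cdot\mathbf F_i=\sum_{i<j}\mathbf b_i\cdot\mathbf b_j=-\frac N2 .\tag{12}$$

In particular, every nonempty neutral set contains an attractive pair. The ordinary second moment does not obey a closed equation for $\gamma\ne1$, but the moment weighted by the drag does. Let

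$$Q=\sum_i\mathbf r_i\cdot M_i^{-1}\mathbf r_i=\sum_i\Big[(\mathbf b_i\cdot\mathbf r_i)^2+\frac{(\mathbf n_i\cdot\mathbf r_i)^2}{\gamma}\Big].$$

Between reactions, Itô's formula and Eq. (12) give

$$dQ=-(1-4T)N\,dt+\sqrt{8TQ}\,dB-2R\,d\Lambda .\tag{13}$$

Here $B$ is a Wiener process and $d\Lambda\ge0$ is the total impulse of the contact forces, which is absent in the unbounded crystal. The drift changes sign exactly at the unbinding temperature.

It follows that *for $0\le T<1/4$, every neutral configuration in the grain satisfies*

$$\langle N(t)\rangle\le2N_0\,e^{-t/\tau_R},\qquad \tau_R=\frac{2R^2}{\gamma(1-4T)} .\tag{14}$$

A merger can increase $Q$, so for the proof we use $\Phi=Q+NR^2/\gamma$. Each dislocation contributes between $R^2/\gamma$ and $2R^2/\gamma$ to $\Phi$. Every reaction at least halves the number of its participants, so no reaction increases $\Phi$. The noise coefficient in Eq. (13) is bounded, so that term has zero mean. For $s<t$, therefore,

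$$\langle\Phi(t)\rangle-\langle\Phi(s)\rangle\le-(1-4T)\int_s^t\langle N\rangle\,dt'\le-\frac1{\tau_R}\int_s^t\langle\Phi\rangle\,dt'.$$

Thus $\langle\Phi(t)\rangle\le\Phi(0)e^{-t/\tau_R}$, which proves Eq. (14).

The time $\tau$ at which the last dislocation disappears obeys $P(\tau>t)\le\langle N(t)\rangle/2$. Hence $\langle\tau\rangle\le\tau_R(1+\ln N_0)$. The rate $1/\tau_R$ does not depend on the density, the core size or the morphology.

The exponent cannot be lowered. At $T=0$, a dipole started at $\pm R\,\mathbf n$ closes by pure climb, and by Eq. (13) this takes at least $(R^2-a^2)/\gamma$.

For $T>0$ and $a\le R/8$, start a dipole with its members within $R/8$ of the points $\pm R\,\mathbf e_x/2$. With probability at least some $p>0$, they stay within $R/4$ of these points for a time $R^2$ and end within $R/8$ again. By scale invariance $p$ depends only on $T$ and $\gamma$. Iterating gives $\langle N(t)\rangle\ge2p^{1+t/R^2}$.

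The same lower rate applies to the random ensemble of Ref. [4], with independent uniform positions and equal numbers of opposite Burgers vectors. With positive probability, one opposite pair starts as above and all the other dislocations lie in a central disc of diameter $a$. They are neutral, so they vanish at once. For this ensemble and $0<T<1/4$ we have proved

$$\frac{\gamma(1-4T)}{2R^2}\le\liminf_{t\to\infty}\frac{-\ln\langle N(t)\rangle}{t}\le\limsup_{t\to\infty}\frac{-\ln\langle N(t)\rangle}{t}\le\frac{\ln(1/p)}{R^2}.\tag{15}$$

*The relaxation time scales as $R^z$ with $z=2$.*

Next we show that cells with many dislocations also live for a time proportional to their area. Take $T=0$ in the unbounded crystal. Put any number of dislocations with $\mathbf b=\mathbf e_x$ at arbitrary distinct points of the open sector within $30^\circ$ of the positive $x$ axis, at distances greater than $a$ from the origin.

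Reflect positions and Burgers vectors repeatedly in the two edges of the sector. This produces six sectors, each with Burgers vectors along its own axis. A dislocation and its five images are neutral, and we delete them together when they reach $|\mathbf r|=a$. *The mean lifetime $\bar t=N_0^{-1}\int_0^\infty N\,dt$ then satisfies*

$$\frac{Q(0)}{N_0}-\frac{a^2}{\gamma}\le\bar t\le\frac{Q(0)}{N_0}-a^2 .\tag{16}$$

Indeed, the equations of motion preserve the symmetry. A dislocation reaching an edge of its sector would collide with its mirror image. The two have $\mathbf b\cdot\mathbf b'=1/2$ and repel, so this cannot happen.

Attractive pairs thus lie in nonadjacent sectors. They subtend more than $60^\circ$ at the origin, so they are more than $a$ apart as long as both are outside $|\mathbf r|=a$. The deletions at the center are therefore the only reactions.

Between deletions $\dot Q=-N$. Since $Q\ge0$, all dislocations disappear in finite time, each removing between $a^2$ and $a^2/\gamma$ from $Q$. Integrating gives Eq. (16).

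An example is a rotated grain bounded by a regular hexagon of inradius $\ell$. Put $m$ dislocations on each side, at the midpoints of $m$ equal segments. Then $\mathbf b_i\cdot\mathbf r_i=\ell$, and the mean of $(\mathbf n_i\cdot\mathbf r_i)^2$ is $\ell^2(1-m^{-2})/9$. Hence

$$\bar t=\ell^2\Big(1+\frac{1-m^{-2}}{9\gamma}\Big)-O(a^2/\gamma).\tag{17}$$

For large $m$ the lifetime is independent of the misorientation. At $\gamma=0.1$ it is $19\ell^2/9$.

Our last result concerns ageing with climb. Take the unbounded crystal at $0<T<1/4$, with pair reactions only. Start from any nonempty neutral configuration whose attractive pairs are more than $a$ apart. *Then there is a constant $0<A<\infty$ such that*

$$P(\tau>t)\sim A\,t^{-1/(2T)},\qquad P(\tau>t_{\rm w}+t\mid\tau>t_{\rm w})\to\Big(1+\frac t{t_{\rm w}}\Big)^{-1/(2T)},\tag{18}$$

*where the first relation holds as $t\to\infty$ and the second as $t_{\rm w}\to\infty$ at fixed $t/t_{\rm w}$.* The second follows from the first. For one isotropic pair the exponent is that of Ref. [14]; we show that no many-body structure changes it.

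Define

$$S=\min_{\mathbf c}\sum_i(\mathbf r_i-\mathbf c)\cdot M_i^{-1}(\mathbf r_i-\mathbf c).$$

In the variables $M_i^{-1/2}\mathbf r_i$ the noise is isotropic, and $S$ is the squared distance from the plane of rigid translations. The drift is orthogonal to that plane, because $\sum_i\mathbf F_i=0$. So between reactions

$$dS=-4T(\theta_N-1)\,dt+\sqrt{8TS}\,dB,\qquad \theta_N=2+N\,\frac{1-4T}{4T}.\tag{19}$$

Note that $\theta_2=1/(2T)$, and that $\theta_N$ increases with $N$.

The squared Bessel process (19), started at $S$, first hits zero at a time distributed as $S/(4TG)$, where $G$ is a standard gamma variable of shape $\theta_N$ [20]. The probability that this time exceeds $t$ is at most

$$\frac1{\Gamma(\theta_N+1)}\Big(\frac S{4Tt}\Big)^{\theta_N},\tag{20}$$

and is asymptotic to this expression as $t\to\infty$. A reaction must occur before $S$ vanishes.

Let $\tau_1$ be the first time at which $N\le2$. Before $\tau_1$, Itô's formula shows that $S^{\theta_3}$ is a supermartingale between reactions. A reaction multiplies $S$ by at most $1/\gamma$, because $1\le M_i^{-1}\le1/\gamma$ and a product lies between its parents. Thus $\langle S^{\theta_3}\rangle$ is finite after each of the at most $N_0$ reactions up to $\tau_1$.

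A gamma variable increases stochastically with its shape, so the bound (20) with $\theta_3$ applies to each interval between these reactions. Hence $P(\tau_1>t)=O(t^{-\theta_3})$.

For the rest we use an elementary inequality for nonnegative variables $Z,Z'$ and $0<\epsilon<1$:

$$\begin{aligned}P(Z>t)+P(Z'>t)-P(Z,Z'>t)&\le P(Z+Z'>t)\\&\le P(Z>(1-\epsilon)t)+P(Z'>(1-\epsilon)t)+P(Z,Z'>\epsilon t).\end{aligned}$$

Suppose the joint probabilities are $o(t^{-\theta_2})$ for every $\epsilon$. Then the coefficients of $t^{-\theta_2}$ in the tails add, and if two of the three coefficients exist, so does the third.

First let $Z$ be the lifetime of a dipole. It annihilates at a value $S_*$ between $a^2/2$ and $a^2/(2\gamma)$. Let $Z'$ be the further time that the process (19), continued from $S_*$, needs to reach zero. By Eq. (20) and the Markov property, the joint probabilities are $O(t^{-2\theta_2})$. Therefore

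$$t^{\theta_2}P(Z>t)\to h=\frac{S^{\theta_2}-\langle S_*^{\theta_2}\rangle}{(4T)^{\theta_2}\,\Gamma(\theta_2+1)} .$$

The limit $h$ is nonnegative, and it is positive for $S>a^2/(2\gamma)$. Set $h=0$ for the empty configuration.

Next take $Z=\tau-\tau_1$ and $Z'=\tau_1$. Equation (20) and the moment bound justify dominated convergence, so $A=\langle h\rangle<\infty$, averaged over the state at $\tau_1$.

To see that $A>0$, recall that the noise follows any admissible path closely with positive probability. Dilate the configuration, and then bring attractive pairs together one at a time, far from the other dislocations. Each reaction lowers $N$ by one or two. A single dislocation is not neutral and a neutral triple contains no opposite pair, so the sequence ends in a wide dipole. This proves Eq. (18). The proof also shows that the late survivors are dipoles, so this ageing law describes rare long-lived samples.

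In conclusion, the two dislocation glasses of Ref. [4] can be separated by exact statements. Without climb, equilibrium requires dislocations to travel across the sample to find partners, and an infinite single-slip system never reaches it. With climb, the virial of the logarithmic interaction makes every neutral structure in a grain decay, and the transient is over after a time of order at most $R^2\ln N_0$. Cells growing as $t^{1/6}$ would by then have reached only a size of about $R^{1/3}$. Under the usual finite-size scaling hypothesis, that the growth law holds until the cells are comparable with the sample, neither $z\approx6$ nor $z\approx2.9$ can be asymptotic.

Several questions remain open. We have determined $z$ from the relaxation time, and have not derived the growth law at $t\ll R^2$ or the typical lifetime of a random sample. Some boundary is needed in Eq. (14), since in a periodic box at $T=0$ a dipole spanning half the diagonal is stationary. Equation (3) is a one-sided bound for point cores in single slip, and it does not explain the correlation exponents measured in Ref. [4] for three slip axes.
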